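\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FDR}{\mathrm{FDR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A Short Proof of the Sharper False Discovery Rate Bound\\
under Archimedean Copula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the linear step-up test is applied at level $q$ to $m$ hypotheses,
$m_0$ of them true, and that the $p$-values have an Archimedean copula with
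completely monotone generator. Bodnar and Dickhaus proved that the false
discovery rate (FDR) is then at most $m_0q/m-b$, where $b\ge 0$ is an explicit
sum of integrals. Their argument conditions on the mixing variable of the
copula and estimates each integral by locating a sign change. We give a
one-page proof which conditions on the noise variables instead. The gap between
$m_0q/m$ and the FDR then appears as a sum of non-negative terms, and $b$ is
obtained by omitting some of them. No sign change has to be located, and the
bound turns out to hold for arbitrary lower limits of integration. The proof
covers all valid $p$-values. If the null $p$-values are uniform, it also gives
the exact FDR.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec1}

The linear step-up test $\vp^{LSU}$ of \citet{BH1995} is the usual tool for
controlling the false discovery rate (FDR). At nominal level $q$, with $m_0$
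true hypotheses among $m$, its FDR does not exceed $m_0q/m$ if the $p$-values
are positively regression dependent; see \citet{BY2001} and
\citet{Sarkar2002}. Short proofs of this bound can be found in \citet{BR2008},
\citet{FDR2009} and \citet{Wang2022}. They do not say how far below $m_0q/m$
the FDR lies. For Archimedean copulae with completely monotone generator, this
question was addressed by \citet{BD2014}. Their main result (Theorem~3.1 of the
2013 preprint, to which we refer throughout) subtracts an explicit quantity
$b(m,\vt,\psi)\ge0$ from the classical bound.

In this model each $p$-value is a function of a common mixing variable $Z$ and
of its own noise variable. The original proof, which is the only one we know
of, conditions on $Z$. For each pair of consecutive critical values, this leads
to an integral whose integrand takes both signs. The point $z_k^*$ of the sign
change is computed and the integral is split there. The lower part is estimated
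by monotonicity and then moved to the upper range by a mean-zero identity.
Finally, the remainders are carried through an induction over $k$. Recently,
\citet{Sun2026} and \citet{LZ2026} have expressed the FDR of conditionally
independent $p$-values through covariances, again by conditioning on the common
factor. Their identities are valid in much greater generality, but do not
determine the sign of the correction.

We hold the noise variables of the other $p$-values fixed and let $Z$ vary.
These $p$-values all increase with $Z$, so each event in the definition of $b$
becomes a half-line $\{Z>\tau_k\}$. This has three consequences. First, the
contribution of a true hypothesis to the FDR is read off from the distribution
of the single variable $Z$: it falls short of $q/m$ by non-negative amounts,
one for each $\tau_k$. Second, $b$ consists of the amounts for which
$\tau_k\ge z_k^*$, so the theorem follows by omitting the others. The sign
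analysis, the splitting, the estimate, the mean-zero identity and the induction
are all dispensed with, and the value of $z_k^*$ is never used. Third, keeping
all terms gives the FDR exactly if the null $p$-values are uniform.

Several ingredients are classical. Like \citet{BD2014}, we start from the
representation of \citet{MO1988} and from the leave-one-out decomposition of
\citet{BY2001}. The regrouping of the resulting sum is familiar from the latter
paper and from \citet{Sarkar2002}. Non-negativity is an instance of the fact
that a monotone likelihood ratio implies stochastic ordering
\citep{Lehmann1955}, and we verify it directly. The idea of freezing all but
one real variable and following the number of rejections along the resulting
path was used by \citet{FL2022} to calibrate multiple tests. There the moving
variable is a test statistic, whereas here it is the latent factor.

Section~\ref{sec2} fixes the notation, and Section~\ref{sec3} states the bound
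and the exact formula. Two examples follow in Section~\ref{sec4} and some
remarks in Section~\ref{sec5}. The proofs are collected in
Section~\ref{sec_proofs}.

\section{Notation and preliminaries} \label{sec2}

Let $\bP=(P_1,\dots,P_m)^\top$ be a vector of $p$-values for hypotheses
$H_1,\dots,H_m$ about a parameter $\vt\in\Theta$. We fix $\vt$ and number the
hypotheses so that the true ones are $H_1,\dots,H_{m_0}$. The distribution
function of $P_j$ is denoted by $F_j$. Its quantile function
$F_j^{-1}(u)=\inf\{p:F_j(p)\ge u\}$ is non-decreasing and left-continuous on
$(0,1)$. Our only assumption on the marginals is validity:
\begin{equation} \label{valid}
F_i(p)\le p \qquad \text{for all } p\in[0,1] \text{ and } i\le m_0 .
\end{equation}

For $q\in(0,1)$ put $q_k=kq/m$, and let $P_{(1)}\le\dots\le P_{(m)}$ be the
ordered $p$-values. Let $R_m$ be the largest $k$ with $P_{(k)}\le q_k$, or zero
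if there is none. The test $\vp^{LSU}=(\vp_1,\dots,\vp_m)$ rejects the $R_m$
hypotheses $H_j$ with $P_j\le q_{R_m}$, and $\vp_j$ is the indicator of the
rejection of $H_j$. Thus
\begin{equation} \label{FDR}
\FDR(\vp^{LSU})=\sum_{i=1}^{m_0}\E\left[\frac{\vp_i}{R_m\vee1}\right].
\end{equation}

Write $P^{(i)}_{(1)}\le\dots\le P^{(i)}_{(m-1)}$ for the ordered values of
$(P_j:j\ne i)$, and put $P^{(i)}_{(0)}=0$. The events
\begin{equation} \label{Dk}
D_k^{(i)}=\bigl\{P^{(i)}_{(\ell-1)}>q_\ell \text{ for all } k<\ell\le m\bigr\},
\qquad 0\le k\le m,
\end{equation}
increase with $k$, from the empty event $D_0^{(i)}$ to the sure event
$D_m^{(i)}$.

\section{FDR control under Archimedean Copula} \label{sec3}

From now on, $\bP$ has the copula
$(u_1,\dots,u_m)\mapsto\psi\bigl(\sum_j\psi^{-1}(u_j)\bigr)$ with a completely
monotone generator $\psi$. By Bernstein's theorem, such a generator is the
Laplace transform $\psi(t)=\E[e^{-tZ}]$ of a random variable $Z$ with values in
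$(0,\infty)$. Let $F_Z$ be its distribution function, and let the noise
variables $X_1,\dots,X_m$ be standard exponential, independent of each other
and of $Z$. As in \citet{MO1988}, we may take
\begin{equation} \label{rep}
P_j=F_j^{-1}(U_j), \qquad U_j=\psi(X_j/Z), \qquad 1\le j\le m .
\end{equation}
Indeed, $U_j\le u$ means $X_j\ge Z\psi^{-1}(u)$, so integrating out the $X_j$
and then $Z$ shows that the distribution function of $(U_1,\dots,U_m)$ is the
given copula.

For $z>0$, let $\bP(z)$ be the vector \eqref{rep} with $Z$ replaced by $z$. Let
$G_k^i(z)$ be the probability that $\bP(z)$ satisfies the inequalities in
\eqref{Dk}, that is, the conditional probability of $D_k^{(i)}$ given $Z=z$.
Finally, put
\[
t_k=\psi^{-1}(q_k), \qquad w_k(z)=\frac{e^{-t_kz}}{q_k}, \qquad 1\le k\le m,
\]
and note that $t_1>\dots>t_m>0$.

\begin{theorem}[Upper FDR bound] \label{main}
For $i\le m_0$, $1\le k<m$ and $c>0$, let
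\begin{equation} \label{bik}
b_k^i(c)=\int_{[c,\infty)}\bigl(w_{k+1}(z)-w_k(z)\bigr)
\bigl(G_k^i(z)-G_k^i(c)\bigr)\,dF_Z(z).
\end{equation}
These numbers are non-negative. For every $\vt\in\Theta$ and all
$c_1,\dots,c_{m-1}>0$,
\begin{equation} \label{bound}
\FDR_{\vt,\psi}(\vp^{LSU})\le
\frac{m_0}{m}\,q-\frac qm\sum_{i=1}^{m_0}\sum_{k=1}^{m-1}b_k^i(c_k).
\end{equation}
\end{theorem}

The theorem of \citet{BD2014} is the case
\[
c_k=z_k^*=\frac{\log(1+1/k)}{\psi^{-1}(q_k)-\psi^{-1}(q_{k+1})},
\]
in which the subtracted term is their $b(m,\vt,\psi)$. They write $D_k^{(i)}$
with weak inequalities and define $G_k^i$ through a change of variables that
presupposes continuous marginals. We check at the end of
Section~\ref{sec_proofs} that this gives the same functions $G_k^i$. With the
definitions above, continuity is not needed.

The proof works with two objects. The first is the value of $Z$ beyond which
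$D_k^{(i)}$ occurs,
\begin{equation} \label{tau}
\tau_k^i=\inf\bigl\{z>0:\bP(z)\text{ satisfies the inequalities in }
\eqref{Dk}\bigr\},
\end{equation}
with $\inf\emptyset=\infty$. It is a function of $\bX^{(i)}=(X_j:j\ne i)$
alone. The second is the tail of $Z$ given $U_i\le q_k$. Since
$\Prob(U_i\le q_k\mid Z)=e^{-t_kZ}$ and $\E[e^{-t_kZ}]=q_k$, this tail is
\begin{equation} \label{Sk}
S_k(x)=\Prob(Z>x\mid U_i\le q_k)=\int_{(x,\infty)}w_k(z)\,dF_Z(z),
\qquad 0\le x\le\infty .
\end{equation}
We put $\delta_k=S_{k+1}-S_k$. The same proof then yields the following
identities.

\begin{corollary}[Exact FDR] \label{exact}
If $P_1,\dots,P_{m_0}$ are uniform on $[0,1]$, then
\begin{align*}
\FDR_{\vt,\psi}(\vp^{LSU})
&=\frac{m_0}{m}\,q-\frac qm\sum_{i=1}^{m_0}\sum_{k=1}^{m-1}
\E\bigl[\delta_k(\tau_k^i)\bigr]\\
&=\frac{m_0}{m}\,q-b(m,\vt,\psi)-\frac qm\sum_{i=1}^{m_0}\sum_{k=1}^{m-1}
\E\bigl[\delta_k(\tau_k^i)\,\ind\{\tau_k^i<z_k^*\}\bigr].
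\end{align*}
\end{corollary}

\section{Examples: Parametric copula families} \label{sec4}

In both examples the null $p$-values are uniform.

\subsection{Independence Copula}

For $\psi(t)=e^{-t}$ the variable $Z$ is constant. All $S_k$ coincide, all
$\delta_k$ vanish, and Corollary~\ref{exact} returns the familiar value
$m_0q/m$.

\subsection{Clayton Copula}

For $\psi(t)=(1+\eta t)^{-1/\eta}$ with $\eta>0$, the variable $Z$ has a gamma
distribution with shape and rate $1/\eta$. The weight $w_k$ changes the rate to
$1/\eta+t_k=q_k^{-\eta}/\eta$. Hence
\[
\delta_k(x)=F_Z\bigl(x\,q_k^{-\eta}\bigr)-F_Z\bigl(x\,q_{k+1}^{-\eta}\bigr).
\]

For instance, let $\eta=1$ and $m=m_0=2$. Then
$\delta_1(x)=e^{-x/q}-e^{-2x/q}$ and $z_1^*=q\log2$, and $\tau_1^i$ is
exponential with rate $t_2=(1-q)/q$. Integrating $\delta_1$ against this law,
first over $(0,\infty)$ and then over $[z_1^*,\infty)$, we find
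\[
q-\FDR_{\vt,\psi}(\vp^{LSU})=\frac{q(1-q)}{(2-q)(3-q)},
\qquad
b(2,\vt,\psi)=\frac{4-q}{2^{3-q}}\cdot\frac{q(1-q)}{(2-q)(3-q)} .
\]
At $q=0.05$, the term $b$ therefore accounts for about $51\%$ of the true gap.

\section{Discussion} \label{sec5}

The points $z_k^*$ are essential to the original proof, but not to the
inequality. By \eqref{fubini} below, the bound \eqref{bound} can only improve
when the $c_k$ are lowered. Since $\delta_k(0)=0$, for uniform null $p$-values
it converges to the FDR as all $c_k$ tend to zero.

Corollary~\ref{exact} may also be of use in simulations. It writes the FDR as
the mean of $(q/m)\sum_{i\le m_0}\bigl(1-\sum_k\delta_k(\tau_k^i)\bigr)$. By
Steps 2 and 3 below, this variable takes values in $[0,m_0q/m]$, so its
standard deviation is at most $m_0q/(2m)$ for every generator. For $m=20$,
$m_0=16$ and $q=0.05$ this is $0.02$, whereas \citet{BD2014} report about
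$0.14$ for the false discovery proportion. Like $b(m,\vt,\psi)$, the exact
formula depends on the distributions under the alternatives. We do not address
the question of which of these are least favorable.

\section{Proofs} \label{sec_proofs}

\subsection*{Proof of Theorem \ref{main}}

Fix $i\le m_0$ and write $\tau_k=\tau_k^i$.

\medskip\noindent
\emph{Step 1: The events are half-lines.}
For fixed $\bX^{(i)}$, each $P_j$ with $j\ne i$ is a non-decreasing,
left-continuous function of $Z$ by \eqref{rep}. So is each order statistic
$P^{(i)}_{(\ell)}$. Therefore
\begin{equation} \label{halfline}
D_k^{(i)}=\{Z>\tau_k\}, \qquad G_k^i(z)=\Prob(\tau_k<z), \qquad
\infty=\tau_0\ge\tau_1\ge\dots\ge\tau_m=0 .
\end{equation}

\medskip\noindent
\emph{Step 2: The contribution of $H_i$.}
Suppose that $P_i\le q_k$. For every $\ell\ge k$, the inequality
$P_{(\ell)}\le q_\ell$ is then equivalent to $P^{(i)}_{(\ell-1)}\le q_\ell$,
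since both say that at least $\ell-1$ of the other $p$-values are at most
$q_\ell$. Thus $R_m=k$ if and only if $D_k^{(i)}$ occurs and $D_{k-1}^{(i)}$
does not. Consequently,
\[
\{\vp_i=1,\ R_m=k\}=\{P_i\le q_k,\ \tau_k<Z\le\tau_{k-1}\},
\qquad 1\le k\le m .
\]
We have $P_i\ge U_i$ by \eqref{valid}, and $(U_i,Z)$ is independent of
$\bX^{(i)}$. Using \eqref{Sk}, $q_k/k=q/m$, $S_m(0)=1$ and $S_1(\infty)=0$, we
get
\begin{align}
\E\left[\frac{\vp_i}{R_m\vee1}\,\Big|\,\bX^{(i)}\right]
&\le\sum_{k=1}^m\frac1k\,
\Prob\bigl(U_i\le q_k,\ \tau_k<Z\le\tau_{k-1}\mid\bX^{(i)}\bigr) \nonumber\\
&=\frac qm\sum_{k=1}^m\bigl(S_k(\tau_k)-S_k(\tau_{k-1})\bigr)
=\frac qm\Bigl(1-\sum_{k=1}^{m-1}\delta_k(\tau_k)\Bigr). \label{key}
\end{align}

\medskip\noindent
\emph{Step 3: Each $\delta_k$ is non-negative.}
Clearly $\delta_k(\infty)=0$. For finite $x$ we have $S_k(x)=A_k/(A_k+B_k)$,
where
\[
A_k=\E\bigl[e^{-t_k(Z-x)}\,\ind\{Z>x\}\bigr], \qquad
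B_k=\E\bigl[e^{t_k(x-Z)}\,\ind\{Z\le x\}\bigr].
\]
Since $t_{k+1}<t_k$, we have $A_{k+1}\ge A_k$ and $B_{k+1}\le B_k$. Hence
$S_{k+1}(x)\ge S_k(x)$.

\medskip\noindent
\emph{Step 4: Omitting terms.}
By \eqref{halfline},
$\ind\{z\ge c\}\bigl(G_k^i(z)-G_k^i(c)\bigr)=\Prob(c\le\tau_k<z)$. The $w_k$
are bounded, so Fubini's theorem turns \eqref{bik} into
\begin{equation} \label{fubini}
b_k^i(c)
=\E\Bigl[\ind\{\tau_k\ge c\}\int_{(\tau_k,\infty)}(w_{k+1}-w_k)\,dF_Z\Bigr]
=\E\bigl[\ind\{\tau_k\ge c\}\,\delta_k(\tau_k)\bigr].
\end{equation}
By Step 3, $0\le b_k^i(c)\le\E[\delta_k(\tau_k)]$. Taking expectations in
\eqref{key} and summing over $i\le m_0$ gives \eqref{bound}. \qed

\subsection*{Proof of Corollary \ref{exact}}

If $P_i$ is uniform, then $P_i=U_i$ and \eqref{key} holds with equality. This
gives the first identity. The second follows from \eqref{fubini} with
$c=z_k^*$. \qed

\subsection*{Agreement with the original formulation}

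Let $\bar D\subseteq[0,1]^m$ be the set defined by the inequalities in
\eqref{Dk} with $\ge$ in place of $>$. For fixed $z>0$, let $\bT$ act
coordinatewise by $T_j(p)=\exp\bigl(-z\psi^{-1}(F_j(p))\bigr)$, and let $\bY$
have the independent uniform components $Y_j=e^{-X_j}$. \citet{BD2014} define
$G_k^i(z)$ as $\Prob(\bY\in\bT(\bar D))$. Their statement includes the relation
$\bT(\bP(z))=\bY$, which amounts to continuity of the $F_j$.

In that case, $\bP(z)$ is almost surely the only preimage of $\bY$, because the
monotone function $T_j$ takes at most countably many values more than once.
Hence $\Prob(\bY\in\bT(\bar D))=\Prob(\bP(z)\in\bar D)$. Moreover,
$\psi(X_j/z)$ has a continuous distribution, so the $j$th component of $\bP(z)$
has atoms only at the jumps of $F_j$. Thus $\Prob(\bP(z)\in\bar D)$ equals our
$G_k^i(z)$ whenever no $F_j$ jumps at a critical value. The last remark also
covers the Dirac-uniform configurations of their Section~4, where the
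$p$-values of the false hypotheses are zero and the quantity computed is
$\Prob(\bP(z)\in\bar D)$.

If jumps at critical values are allowed, the strict inequalities in \eqref{Dk}
cannot be replaced by weak ones. Take a Clayton copula with $m=2$ and $m_0=1$,
let $P_1$ be uniform, and let $P_2$ equal $0$ or $q$ with probability $1/2$
each. The FDR is $q/2=m_0q/m$. With weak inequalities we would have
$G_1^1(z)=1-\exp(-z\psi^{-1}(1/2))$, and hence $b>0$.

\end{document}
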